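\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}

\title{A short proof of global asymptotic stability for a class of
  chemical reaction systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Anderson proved that the positive equilibria of a weakly reversible,
  deficiency zero, mass action system are globally asymptotically
  stable, provided that each compatibility class meets the boundary
  set $L_W$ of each semi-locking set $W$ in an at most discrete set.
  We give a half-page proof.  It examines a single $\omega$-limit point
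  and uses two facts from calculus: a derivative vanishes at a minimum,
  and a convex function lies above its tangent planes.  In an
  independent final section we give a short new proof of the recent
  persistence theorem that makes the discreteness hypothesis
  unnecessary.
\end{abstract}

\section{Introduction}

Consider $m$ chemical species, labeled $1,\dots,m$, that take part in
finitely many reactions $y\to y'$.  The source $y$ and the product $y'$
are vectors in $\Z^m_{\ge0}$, called \emph{complexes}, and a complex $y$
\emph{contains} species $i$ if $y_i>0$.  Under \emph{mass action
kinetics} the vector of concentrations obeys
\begin{equation}\label{eq:ode}
  \dot x=f(x)=\sum_{y\to y'}k_{y\to y'}\,x^y\,(y'-y),
  \qquad x^y=x_1^{y_1}\cdots x_m^{y_m},
\end{equation}
where the $k_{y\to y'}$ are positive constants and $0^0=1$.  If $S$ is
the span of the vectors $y'-y$, then a solution never leaves $x(0)+S$.
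Stability is therefore understood relative to the \emph{positive
compatibility classes} $(c+S)\cap\R^m_{>0}$, where $c\in\R^m_{>0}$.

When the network is weakly reversible and has deficiency zero, each
positive class holds one equilibrium $\bar x$, and
\begin{equation}\label{eq:V}
  V(x)=\sum_{i=1}^m\Big[x_i\ln\frac{x_i}{\bar x_i}-x_i+\bar x_i\Big]
\end{equation}
is a strict Lyapunov function on that class.  Since $V$ stays finite at
the boundary of the orthant, this does not by itself prevent a
trajectory from approaching the boundary.  For a set $W$ of species, put
\[
  L_W=\{x\in\R^m: x_i=0\text{ exactly when }i\in W\}.
\]
Anderson \cite[Theorem 3.3]{And08} showed that $\bar x$ attracts its
whole positive class if the sets $(c+S)\cap\R^m_{\ge0}\cap L_W$ are
empty or discrete for all semi-locking sets $W$ (defined below).  Our
purpose is to prove this theorem as simply as possible.

The original proof rests on three separate results.  First, the zero set
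of a boundary $\omega$-limit point is semi-locking, which is shown by
timing the passages of a trajectory through an annulus.  Second, a
trajectory tends either to $\bar x$ or to the boundary, which is shown
by bounding occupation times.  Third, $S$ has a nonzero vector supported
inside the support of any $\omega$-limit point.  This vector is
extracted from a sequence of normalized increments of the trajectory
between pairs of specially chosen times.

The closest earlier work, and the shortest route known to us, replaces
the third result by an observation of Craciun, Dickenstein, Shiu and
Sturmfels \cite{CDSS}: $V$ decreases as one leaves a vertex of a
compatibility class.  They differentiate $V$ along the rays from the
vertex, make the estimate uniform over all directions, and construct a
neighborhood that the trajectory cannot enter.  To obtain Anderson's
theorem, one must still combine this with a Lyapunov convergence argument
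and with the theorem on semi-locking sets.  That theorem is due to
Angeli, De Leenheer and Sontag \cite{ADS}, who deduced it from the
invariance of $\omega$-limit sets by way of Bouligand tangent cones; a
direct proof appears in \cite[Proposition 15]{Avram}.

The use of invariance and the behavior of $V$ at a vertex also underlie
our proof, and the credit for these ideas belongs to \cite{ADS} and
\cite{CDSS}.  The simplification is that none of the intermediate
theorems or constructions is needed.  We follow the solution through one
$\omega$-limit point $z$ for a short time in both directions.
Differentiating at time zero shows that either $z=\bar x$ or the zero
set $W$ of $z$ is semi-locking.  In the latter case the hypothesis makes
$\sum_{i\in W}|v_i|$ a norm on $S$, and one tangent plane inequality
gives a contradiction.

Much more is now known than in 2007.  Global stability without any
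boundary hypothesis is the Global Attractor Conjecture.  Special cases
were settled in \cite{AS,And11,GMS}, and Craciun proposed a general
proof in \cite{Craciun}.  The conjecture follows from the persistence
theorem for weakly reversible systems in the recent preprint
\cite{OpenAI}; see also \cite{LH}.  These arguments are considerably
longer than the one just described, and we do not rely on them.

Section \ref{sec:prelim} collects the definitions and the classical
Deficiency Zero Theorem.  Section \ref{sec:main} contains the proof of
Anderson's theorem.  Section \ref{sec:ex} gives two examples, and
Section \ref{sec:nonmass} treats more general kinetics.  Section
\ref{sec:general} is a supplement, on which nothing earlier depends.
There we give a short proof of the persistence theorem of \cite{OpenAI},
and so remove the discreteness hypothesis.

\section{Preliminary results}
\label{sec:prelim}

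The reactions are the edges of a directed graph on the complexes.  Its
connected components are the \emph{linkage classes}.

\begin{definition}
  A network is \emph{weakly reversible} if for each reaction $y\to y'$
  some directed path leads from $y'$ back to $y$.
\end{definition}

\subsection{Limit points and semi-locking sets}

A point $z$ is an \emph{$\omega$-limit point} of a solution $x(t)$ if
$x(t_n)\to z$ for some times $t_n\to\infty$.  A bounded solution with
only one $\omega$-limit point converges to it.

\begin{definition}
  A nonempty set $W$ of species is \emph{semi-locking} if every reaction
  whose source contains no species of $W$ has a product that contains no
  species of $W$.
\end{definition}

\subsection{The Deficiency Zero Theorem}

\begin{definition}
  The \emph{deficiency} of a network is the number of complexes, minus
  the number of linkage classes, minus $\dim S$.
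\end{definition}

The following theorem of Horn, Jackson and Feinberg
\cite{HJ,Horn,Fein79} is also the starting point of \cite{And08}.  It is
the only result on reaction networks that we quote in proving Theorem
\ref{thm:main}.

\begin{theorem}[Deficiency Zero Theorem]\label{thm:dzt}
  Suppose that the network is weakly reversible and has deficiency zero.
  Then each positive compatibility class of \eqref{eq:ode} contains
  exactly one equilibrium $\bar x$, which is locally asymptotically
  stable relative to the class.  At every other point $x$ of that
  positive class, $\nabla V(x)\cdot f(x)<0$.
\end{theorem}

With the convention $0\ln0=0$, the function $V$ is continuous and convex
on $\R^m_{\ge0}$ and has compact sublevel sets.  At positive points,
$\partial_iV(x)=\ln(x_i/\bar x_i)$.  We recall a standard consequence.

\begin{lemma}\label{lem:pos}
  In the setting of Theorem \ref{thm:dzt}, a solution with
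  $x(0)\in\R^m_{>0}$ exists, is positive, and is bounded on $[0,\infty)$.
\end{lemma}

\begin{proof}
  While the solution is positive, it stays in the compact set
  $\{V\le V(x(0))\}$.  Every negative term of $f_i$ has the factor $x_i$,
  so $f_i(x)\ge-Mx_i$ on this set for some $M$.  Thus
  $x_i(t)\ge x_i(0)e^{-Mt}$, and the solution can neither blow up nor
  reach the boundary in finite time.
\end{proof}

\section{Main results}
\label{sec:main}

\begin{theorem}[Anderson]\label{thm:main}
  Let \eqref{eq:ode} be weakly reversible and of deficiency zero.
  Assume that $(c+S)\cap\R^m_{\ge0}\cap L_W$ is empty or discrete
  whenever $c\in\R^m_{>0}$ and $W$ is semi-locking.  Then the equilibrium
  $\bar x$ of each positive compatibility class is globally
  asymptotically stable relative to that class.
\end{theorem}

\begin{proof}
  Let $x(t)$ be a solution in the positive class of $\bar x$, and let
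  $z=\lim x(t_n)$ be an $\omega$-limit point.  By Theorem \ref{thm:dzt}
  and Lemma \ref{lem:pos}, we need only show that $z=\bar x$.  Since
  $V(x(t))$ is nonincreasing, it decreases to $V(z)$.

  Let $z(t)$ solve \eqref{eq:ode} with $z(0)=z$.  For small $t$ of either
  sign, $z(t)=\lim x(t_n+t)$ by continuous dependence on initial data.
  Hence $z(t)\in\R^m_{\ge0}$ and $V(z(t))=V(z)$.  If $z$ is positive,
  differentiating gives $\nabla V(z)\cdot f(z)=0$, so $z=\bar x$.

  Suppose instead that $W=\{i:z_i=0\}$ is nonempty.  For $i\in W$ the
  function $z_i(t)$ has a minimum at $t=0$, so
  \[
    0=f_i(z)=\sum k_{y\to y'}\,z^y\,y_i',
  \]
  summed over the reactions whose source contains no species of $W$.  For
  these reactions $z^y>0$, and therefore $y_i'=0$.  Thus $W$ is
  semi-locking.

  If $v\in S$ vanishes on $W$, then $z+\epsilon v$ lies in the discrete
  set $(\bar x+S)\cap\R^m_{\ge0}\cap L_W$ for all small $\epsilon$, so
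  $v=0$.  Hence $\|v\|=\sum_{i\in W}|v_i|$ is a norm on $S$, and there is
  a $C$ with $|v_j|\le C\|v\|$ for all $v\in S$ and all $j$.  Take
  $x=x(t_n)$ and $v=x-z\in S$, so that $v_i=x_i>0$ for $i\in W$.  By
  convexity,
  \begin{equation}\label{eq:key}
    0\le V(x)-V(z)\le\nabla V(x)\cdot v
    \le\|v\|\bigg(\max_{i\in W}\ln\frac{x_i}{\bar x_i}
      +C\sum_{j\notin W}\Big|\ln\frac{x_j}{\bar x_j}\Big|\bigg).
  \end{equation}
  As $n\to\infty$, the maximum tends to $-\infty$ and the sum stays
  bounded.  The right side is then negative, a contradiction.
\end{proof}

\begin{remark}
  The hypothesis was used only for the class of $\bar x$.  Weak
  reversibility and deficiency zero entered only through the conclusion
  of Theorem \ref{thm:dzt}, which holds for all complex-balanced systems
  \cite{HJ}.  The proof therefore applies to those systems too.
\end{remark}

\subsection{Extreme points}

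The geometric form of the theorem \cite[Theorem 3.7]{And08} has the same
proof.

\begin{corollary}
  Let \eqref{eq:ode} be weakly reversible and of deficiency zero, and let
  $\bar x$ be a positive equilibrium.  If every point of
  $P=(\bar x+S)\cap\R^m_{\ge0}$ with a semi-locking zero set is an
  extreme point of $P$, then $\bar x$ is globally asymptotically stable
  relative to its positive class.
\end{corollary}

\begin{proof}
  Discreteness served only to show that a vector $v\in S$ vanishing on
  $W$ is zero.  For such a vector, $z\pm\epsilon v\in P$ when $\epsilon$
  is small, so $v=0$ if $z$ is extreme.
\end{proof}

\section{Examples}
\label{sec:ex}

\begin{example}
  The network $2A\rightleftarrows A+B\rightleftarrows B+C$ of
  \cite[Example 4.2]{And08} has deficiency zero, and its closed classes
  are the triangles $x_A+x_B+x_C=M$.  The semi-locking sets are
  $\{A,B\}$, $\{A,C\}$ and $\{A,B,C\}$.  The first two give corners of
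  the triangle and the third gives the empty set, so Theorem
  \ref{thm:main} applies.  At the corner $z=(0,0,M)$, the tangent plane
  inequality in \eqref{eq:key} reads
  \[
    V(x)-V(z)\le x_A\ln\frac{x_A/\bar x_A}{x_C/\bar x_C}
      +x_B\ln\frac{x_B/\bar x_B}{x_C/\bar x_C}.
  \]
  Both terms are negative near $z$, so $V$ cannot decrease to $V(z)$
  along a trajectory that accumulates there.
\end{example}

\begin{example}
  The network $2A\rightleftarrows A+B$, $B\rightleftarrows C$ of
  \cite{AS} has deficiency zero and the same classes.  Now $W=\{A\}$ is
  semi-locking and $L_W$ meets each triangle in an open edge.  The vector
  $(0,1,-1)\in S$ vanishes on $W$, and Theorem \ref{thm:main} does not
  apply.  This system is covered by \cite{AS}, and also by Section
  \ref{sec:general}.
\end{example}

\section{Non-mass action kinetics}
\label{sec:nonmass}

Anderson notes that his theorem extends to the kinetics of Sontag
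\cite{Sontag}, in which $x^y$ is replaced by
$\prod_i\theta_i(x_i)^{y_i}$.  Here each $\theta_i:\R\to[0,\infty)$ is
locally Lipschitz and restricts to an increasing bijection of
$[0,\infty)$, and $\ln\theta_i$ is integrable on $(0,1)$.  By
\cite{Sontag}, Theorem \ref{thm:dzt} remains true with
\[
  V(x)=\sum_{i=1}^m\int_{\bar x_i}^{x_i}
  \ln\frac{\theta_i(s)}{\theta_i(\bar x_i)}\,ds .
\]
This function is again continuous and convex on $\R^m_{\ge0}$, with
compact sublevel sets.  Lemma \ref{lem:pos} holds because
$\theta_i(s)/s$ is bounded on bounded subsets of $(0,\infty)$.  The proof
of Theorem \ref{thm:main} then goes through with
$\ln(\theta_i(x_i)/\theta_i(\bar x_i))$ in place of
$\ln(x_i/\bar x_i)$.

\section{Removing the discreteness hypothesis}
\label{sec:general}

We return to mass action kinetics.  The persistence theorem of
\cite{OpenAI} is proved there by building an invariant polytope from a
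finite family of affine functions, whose slopes approximate the
logarithmic orders of magnitude of the concentrations.  We borrow the
idea of matching slopes to orders of magnitude, working from the largest
concentrations to the smallest.  However, we need only one linear
function, which we minimize along the trajectory itself.  This avoids the
covering and gluing constructions of \cite{OpenAI}, though it does not
produce the polytope.  We have not seen the lemma below elsewhere.  The
comparison of monomials that follows it is standard; compare
\cite{And11,GMS,OpenAI}.

Let $n$ range over the integers $n\ge n_0$, for some $n_0\ge1$.  All
limits in this section involving $n$ are taken along a fixed
non-principal ultrafilter, and ``almost all $n$'' refers to that
ultrafilter.  The \emph{order} of a sequence $u=(u^{(n)})$ of nonnegative
numbers is
\[
  \nu(u)=-\lim\tfrac1n\ln u^{(n)}\in[-\infty,\infty].
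\]
Operations on sequences are termwise.  We have
$\nu(u+w)=\min\{\nu(u),\nu(w)\}$ and $\nu(\lambda u)=\nu(u)$ for
constants $\lambda>0$, and $u\le w$ implies $\nu(u)\ge\nu(w)$.

Given nonempty compact sets $K_n\subset[e^{-n},e^n]^m$, let $K$ be the
set of sequences $x$ with $x^{(n)}\in K_n$.  The coordinates $x_i$ of
such a sequence have orders in $[-1,1]$.  For $r\in\R^m$, define the
nonnegative sequence
\[
  g_r(x)^{(n)}=r\cdot x^{(n)}-\min_{p\in K_n}r\cdot p,
\]
and call $x$ a \emph{minimizer} of $r$ if $g_r(x)=0$.

\begin{lemma}\label{lem:fix}
  There is an $r\in\R^m$ such that every minimizer $x$ of $r$ satisfies
  $\nu(x_i)=r_i$ for all $i$.
\end{lemma}

\begin{proof}
  For real $a$, call $x\in K$ \emph{$(a,r)$-optimal} if $\nu(g_r(x))>a$.
  Minimizers of $r$ have this property.  Call $(a,r)$ \emph{admissible}
  if every $(a,r)$-optimal $x$ satisfies
  \[
    \min\{\nu(x_i),a\}=r_i\quad\text{for all }i.
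  \]
  For instance, $a=-1$ and $r=(-1,\dots,-1)$ form an admissible pair.
  Let $N(a,r)$ be the largest size of $\{i:\nu(x_i)>a\}$ among
  $(a,r)$-optimal $x$.  An admissible pair with $N=0$ proves the lemma.
  It thus suffices, given an admissible pair with $N>0$, to find one with
  smaller $N$.

  Let $\xi$ attain $N(a,r)$, and put $J=\{i:\nu(\xi_i)>a\}$ and
  $\sigma(x)=\sum_{i\in J}x_i$.  The entries of $r$ on $J$ equal $a$.
  Let $r(b)$ be $r$ with these entries changed to $b$, and write $g_b$
  for $g_{r(b)}$.  For $x,u\in K$ and real $b,c$,
  \begin{equation}\label{eq:swap}
    g_c(x)+(b-c)\big(\sigma(x)-\sigma(u)\big)\le g_b(x)+g_c(u),
  \end{equation}
  because the right side exceeds the left by $g_b(u)$.  Take $c=a$ and
  $u=\xi$, and move the term $(b-a)\sigma(\xi)$ to the right.  For $b>a$
  this gives
  \begin{equation}\label{eq:old}
    \min\{\nu(g_a(x)),\nu(\sigma(x))\}\ge\min\{\nu(g_b(x)),a'\},
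  \end{equation}
  where $a'=\min\{\nu(g_a(\xi)),\nu(\sigma(\xi))\}>a$.

  For each $c>a$, choose a minimizer $u^c$ of $r(c)$ and put
  $\varphi(c)=\nu(\sigma(u^c))$.  By \eqref{eq:old},
  $a'\le\varphi(c)\le1$.  We now fix
  \[
    b=\inf\{c>a:\varphi(c)<c\}\in[a',1]
  \]
  and claim that $\nu(\sigma(x))=b$ for every $(b,r(b))$-optimal $x$.

  If $a<c<b$, then $\varphi(c)\ge c$, and \eqref{eq:swap} gives
  $\sigma(x)\le\sigma(u^c)+g_b(x)/(b-c)$.  So $\nu(\sigma(x))\ge c$, and
  letting $c\uparrow b$ yields $\nu(\sigma(x))\ge b$.  In particular
  $\varphi(b)\ge b$, so there are $c>b$ arbitrarily near $b$ with
  $\varphi(c)<c$.  For these, \eqref{eq:swap} gives
  $\sigma(u^c)\le\sigma(x)+g_b(x)/(c-b)$, whence
  $\min\{\nu(\sigma(x)),\nu(g_b(x))\}<c$.  Let $c\downarrow b$.  Since
  $\nu(g_b(x))>b$, the claim follows.

  Every $(b,r(b))$-optimal $x$ therefore has $\nu(x_i)\ge b>a$ on $J$,
  with $\nu(x_i)=b$ for at least one $i\in J$.  By \eqref{eq:old}, $x$ is
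  also $(a,r)$-optimal.  For $i\notin J$, the maximality of $|J|$ forces
  $\nu(x_i)\le a$, and so $\nu(x_i)=r_i$.  Hence $(b,r(b))$ is admissible
  and $N(b,r(b))<|J|$.
\end{proof}

\begin{theorem}[\cite{OpenAI}]\label{thm:persist}
  If the network is weakly reversible, then every solution of
  \eqref{eq:ode} with $x(0)\in\R^m_{>0}$ stays in a compact subset of
  $\R^m_{>0}$ for all $t\ge0$.
\end{theorem}

\begin{proof}
  Suppose not.  Choose $n_0$ so that $x(0)$ is interior to the box
  $[e^{-n},e^n]^m$ for $n\ge n_0$, and let $T_n$ be the first time at
  which the solution reaches the boundary of this box.  Apply Lemma
  \ref{lem:fix} to $K_n=x([0,T_n])$ to obtain $r$.  The coordinates of
  the constant sequence $x(0)$ have order $0$, while some coordinate of
  the sequence $x(T_n)$ has order $\pm1$.  These sequences cannot both be
  minimizers of $r$.  Hence $r$ is not orthogonal to $S$, and in
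  particular $r\ne0$.

  Let $t_n$ minimize $r\cdot x(t)$ on $[0,T_n]$, and put
  $z^{(n)}=x(t_n)$.  Then $\nu(z_i)=r_i$ for all $i$.  As $r\ne0$, we
  have $t_n>0$ for almost all $n$, and for these $n$ minimality gives
  \begin{equation}\label{eq:down}
    r\cdot f(z^{(n)})\le0 .
  \end{equation}

  Call a reaction $y\to y'$ \emph{rising} if $r\cdot y'>r\cdot y$ and
  \emph{falling} if $r\cdot y'<r\cdot y$.  If $y\to y'$ is falling, a path
  from $y'$ back to $y$ contains a rising reaction, and the first such
  reaction has a source $\tilde y$ with
  $r\cdot\tilde y\le r\cdot y'<r\cdot y$.  Since $r$ is not orthogonal to
  $S$, rising reactions therefore exist.  Choose one whose source
  $\hat y$ has the least value of $r\cdot\hat y$.  For the source $y$ of
  any falling reaction,
  \[
    \nu(z^y)=r\cdot y>r\cdot\hat y=\nu(z^{\hat y}),
  \]
  so $z^y/z^{\hat y}\to0$.  The positive term that the chosen reaction
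  contributes to $r\cdot f(z^{(n)})$ thus outweighs all the negative
  terms for almost all $n$.  This contradicts \eqref{eq:down}.
\end{proof}

\begin{corollary}
  Theorem \ref{thm:main} holds without the discreteness hypothesis.
\end{corollary}

\begin{proof}
  By Theorem \ref{thm:persist}, every $\omega$-limit point is positive.
  The first two paragraphs of the proof of Theorem \ref{thm:main} then
  apply.
\end{proof}

\end{document}
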